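# A short proof that charge-one instanton spaces on class VII surfaces are complex manifolds at reducible ideal points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchdahl, Teleman and Toma proved that the complex structure on the moduli space of charge-one $SU(2)$-instantons over a class VII surface extends smoothly across the reducible ideal points of the Donaldson–Uhlenbeck compactification. We give a short proof using one four-parameter family of vector bundles. It needs neither moduli of singular sheaves nor the continuity theorem for families of sheaves. The parameter space is a branched cover, of degree at most two, of a neighbourhood of the ideal point.

## 1. Introduction

Let $X$ be a class VII surface, that is, a compact connected complex surface with $b_1=1$ and Kodaira dimension $-\infty$. It need not be minimal. Fix any Gauduchon metric on $X$ and an $SU(2)$-bundle $E$ with $c_2(E)=1$.

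Let $\mathcal M$ be the moduli space of anti-self-dual (ASD) connections on $E$, and $\mathcal M_0$ the moduli space of flat $SU(2)$-connections. The Donaldson–Uhlenbeck compactification is
$$\overline{\mathcal M}=\mathcal M\sqcup(\mathcal M_0\times X).$$
Points of $\mathcal M_0\times X$ are called *ideal*. The irreducible connections in $\mathcal M$ form the complex space $\mathcal M^{\rm st}$ of stable $SL(2,\mathbb C)$-structures on $E$. Let $\mathcal R_0\subset\mathcal M_0$ be the set of reducible flat connections $L\oplus L^{-1}$.

**Theorem** (Buchdahl–Teleman–Toma). *The complex structure of $\mathcal M^{\rm st}$ extends across $\mathcal R_0\times X$, and $\overline{\mathcal M}$ is a smooth complex fourfold at every point of $\mathcal R_0\times X$.*

*More precisely, each such point has a neighbourhood $W\subset\mathcal M^{\rm st}\cup(\mathcal R_0\times X)$, open in $\overline{\mathcal M}$, with $W\cap\mathcal M^{\rm st}$ smooth. The sheaf $\mathcal O_W$ of continuous functions that are holomorphic on $\mathcal M^{\rm st}$ makes $W$ a complex manifold of dimension four.*

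The definition of $\mathcal O_W$ involves no choices. These local structures therefore agree with each other and with that of $\mathcal M^{\rm st}$.

### Previous work

This is the main theorem of [BTT1], and the proof there is the only one I know of. That paper also treats irreducible ideal points, which are not considered here.

The proof in [BTT1] embeds a family of non-locally-free sheaves as a divisor in the non-Hausdorff moduli space of simple sheaves. It constructs a Hausdorff neighbourhood of this divisor and replaces the unstable sheaves by stable Serre extensions, using elementary transformations. Continuity of the resulting map to $\overline{\mathcal M}$ comes from the main theorem of a separate paper [BTT2]. Related continuity theorems are due to Li [Li] and Morgan [Mo] for projective surfaces, and to Zhou [Zh] for Kähler surfaces.

### What is new

The new contribution is the proof. We deform a *locally free* semistable Serre extension, and we do not require it to be simple. Two observations then do the work.

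1. **The bubble point is located by Brouwer degree.** A uniform limit of invertible $2\times2$ matrix functions on a ball in $\mathbb C^2$ cannot have a row with a transverse zero. This identifies every Uhlenbeck limit of our family (Section 5). It replaces both the continuity theorem and the elementary transformations.

2. **The parametrisation need not be injective.** Counting one fibre shows that it has degree at most two, so it is the quotient by a holomorphic involution. The quotient is a topological manifold, which forces the involution to be trivial or a reflection (Section 6). This removes the need for singular sheaves, their moduli space, and special families at connections with stabiliser $SU(2)$.

Two ideas come from [BTT1]: first showing by gluing theory that $\overline{\mathcal M}$ is a topological manifold at the points in question, and using stable Serre extensions in place of unstable members of a family. Taking limits of normalised isomorphisms is a standard device going back to Donaldson; see also [Bu2, §2]. No result of [BTT1] or [BTT2] is used.

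## 2. Standard facts used

Besides textbook complex analysis, sheaf cohomology and elliptic theory, we use the following facts. The original proof relies on them too. Tensor products with line bundles are often written by juxtaposition.

**(A) Class VII surfaces** [BHPV]. We have $h^1(\mathcal O)=1$, $h^2(\mathcal O)=0$ and $K^2=-b_2$, and the intersection form is negative definite. Thus $\chi(M)=0$ for every line bundle $M$ with torsion $c_1$. If $b_2=0$, then $X$ is a Hopf surface or an Inoue surface [Te, LYZ].

**(B) Degrees** [LT, §1.3]. On $\mathrm{Pic}^0(X)\cong\mathbb C^*$ the degree is a nonzero multiple of $\log|\cdot|$. Hence it is proper on each component of $\mathrm{Pic}(X)$. For a nonzero effective divisor $D$, the degree of $\mathcal O(D)$ is the area of $D$. By Lelong's inequality this is at least a fixed constant $\nu>0$.

**(C) Moduli** [Bu1, LT, LO]. The Kobayashi–Hitchin correspondence identifies classes of ASD $SU(2)$-connections with classes of polystable $SL(2,\mathbb C)$-bundles, homeomorphically on the stable part. The space $\mathcal M^{\rm st}$ is open in the complex moduli space of simple $SL(2,\mathbb C)$-bundles. A holomorphic family of simple bundles induces a holomorphic map to that space, whose derivative is the Kodaira–Spencer map. Where $H^2(\mathrm{End}_0)=0$, the space is smooth of dimension $4c_2-3\chi(\mathcal O)=4$.

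**(D) Uhlenbeck compactness** [DK, §4.4]. The space $\overline{\mathcal M}$ is compact and metrisable, and $\mathcal M$ is open in it. If $[A_n]\to([A],y)$, then after unitary identifications $A_n\to A$ smoothly on compact subsets of $X\setminus\{y\}$. We call $y$ the bubble point.

**(E) The Taubes–Donaldson local model** [DK, (8.2.4)]. Let $A$ be flat, with stabiliser $\Gamma\subset SU(2)=Sp(1)$. Suppose that the space $H^+(X;\mathrm{ad}A)$ of self-dual harmonic forms is zero. Then a neighbourhood of $([A],x)$ in $\overline{\mathcal M}$ is homeomorphic to a neighbourhood of the origin in
$$\mathbb R^4\times\big(H^1(X;\mathrm{ad}A)\times\mathbb H\big)/\Gamma .$$
Here $\Gamma$ acts on $q\in\mathbb H$ by left multiplication, and $\mathbb H/\pm1$ is the cone on the space $SO(3)$ of gluing parameters. The ideal points are those with $q=0$.

**(F) Bochner's inequality.** A holomorphic section $\varphi$ of a Hermitian holomorphic bundle with curvature $F$ satisfies
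$$i\Lambda\bar\partial\partial|\varphi|^2\le\langle i\Lambda F\varphi,\varphi\rangle .$$
The operator on the left is elliptic, and the left side is nonnegative at a maximum of $|\varphi|^2$.

## 3. Two preliminary lemmas

**Lemma 1.** *If $M$ is a unitary flat line bundle, then $H^2(M)=0$.*

*Proof.* By Serre duality we must exclude a nonzero holomorphic $2$-form $\Omega$ with values in $M^{-1}$. Blowing down preserves $\pi_1$, and $\Omega$ descends by Hartogs' theorem. So assume that $X$ is minimal.

An irreducible curve $C$ with $K\cdot C<0$ would have $C^2<0$ by definiteness, and would be exceptional by adjunction. So there is no such curve, and
$$-b_2=K^2=K\cdot\operatorname{div}\Omega\ge0.$$
By (A), $X$ is a Hopf or an Inoue surface. On the universal cover, $\Omega$ is an ordinary holomorphic $2$-form, and $\Omega\wedge\bar\Omega$ is invariant under deck transformations.

For a Hopf surface the cover is $\mathbb C^2\setminus0$, and some deck transformation $\gamma$ is a contraction: the images $\gamma^n(B)$ of the unit ball shrink to $0$ [Ko]. The form $\Omega$ extends over $0$, and
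$$\int_B\Omega\wedge\bar\Omega=\int_{\gamma^n(B)}\Omega\wedge\bar\Omega\longrightarrow0.$$
Thus $\Omega=0$.

An Inoue surface has no curves, and its cover is $\{(w,z)\in\mathbb C^2:\operatorname{Im}w>0\}$. The deck transformations preserve $(\operatorname{Im}w)^{-k}|dw\wedge dz|^2$, with $k=1$ for type $S_M$ and $k=2$ for types $S^\pm$ [In]. So $\Omega=h\,dw\wedge dz$ with $h$ nowhere zero, and
$$\log|h|^2+k\log\operatorname{Im}w$$
descends to $X$. This function is strictly superharmonic in $w$, so it has no minimum. That contradicts compactness. ∎

**Lemma 2.** *Every point of $\mathcal R_0\times X$ has a neighbourhood in $\overline{\mathcal M}$ homeomorphic to an open subset of $\mathbb R^8$, with the ideal points lying in a linear subspace of codimension three.*

*Proof.* For $A=L\oplus L^{-1}$ we have $\mathrm{ad}A=\mathbb R\oplus L^2$. Recall that $b_1=1$ and $b_+=0$.

Suppose first that $L^2$ is trivial. Then (E) applies with $\Gamma=Sp(1)$ acting by conjugation on $H^1(X;\mathrm{ad}A)=\operatorname{Im}\mathbb H$. Consider
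$$\operatorname{Im}\mathbb H\times\mathbb H\to\operatorname{Im}\mathbb H\times\mathbb R,\qquad (v,q)\mapsto(\bar qvq,\ |v|-|q|^2).$$
The image of $(v,q)$ determines $|v|$ and $|q|$. If $q\neq0$, we can use $\Gamma$ to make $q$ real and positive, and the image then determines $v$. So the fibres are the $\Gamma$-orbits. The map is proper and onto, and it sends $\{q=0\}$ into $0\times\mathbb R$. This gives the required chart.

Now suppose that $L^2$ is nontrivial. Any section $k$ of $L^{\pm2}$ with $\partial\bar\partial k=0$ vanishes. Indeed $|k|^2$ is plurisubharmonic, hence constant, and this forces $dk=0$. In particular $h^0(L^{\pm2})=0$. Lemma 1 and (A) then give $h^1(L^{\pm2})=0$.

A closed $L^2$-valued $1$-form can therefore be written as $\partial k_1+\bar\partial k_2$. Closedness gives $\partial\bar\partial(k_1-k_2)=0$, so $k_1=k_2$ and the form is exact. Thus the ASD complex twisted by $L^2$ has $H^0=H^1=0$. Its index equals the untwisted index $1-b_1+b_+=0$, so $H^+=0$ as well.

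Hence (E) applies with $\Gamma=U(1)$ acting trivially on $H^1(X;\mathrm{ad}A)=\mathbb R$. The map $q\mapsto\bar qiq$ identifies $\mathbb H/U(1)$ with $\mathbb R^3$, which gives the chart. ∎

## 4. A family of vector bundles

From now on fix the point $p=(L_0\oplus L_0^{-1},x_0)\in\mathcal R_0\times X$. Choose a $\bar\partial$-closed $(0,1)$-form $\theta$ whose class spans $H^1(\mathcal O)$, and put
$$L_l=(L_0,\bar\partial+l\theta),\qquad l\in\mathbb C.$$
By (B), $\deg L_l$ is a nonzero real-linear function of $l$. By Lemma 1 and semicontinuity, there is a disc $\Delta\ni0$ on which:

- $l\mapsto L_l$ is an open embedding into $\mathrm{Pic}(X)$, and $L_l\cong L_0^{\pm1}$ only if $l=0$;
- $|\deg L_l|<\nu/2$ and $H^2(L_l^{\pm2})=0$.

For $L=L_l^{\pm1}$ with $l\in\Delta$, (A) gives
$$H^1(L^2)=0\quad\text{if }\deg L<0.\tag{1}$$

### Serre bundles

A *Serre bundle of type $(L,x)$* is a holomorphic $SL(2,\mathbb C)$-bundle $S$ with a map $s:L\to S$ that vanishes exactly at $x$, and transversally there. It fits into the Koszul sequence
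$$0\to L\xrightarrow{\ s\ }S\xrightarrow{\ \pi\ }L^{-1}\mathcal I_x\to0,\qquad \pi=s\wedge\cdot\,.\tag{2}$$

**Lemma 3.** *Let $L=L_l^{\pm1}$ with $l\in\Delta$, and let $S$ be a Serre bundle of type $(L,x)$.*

(a) *$c_2(S)=1$ and $H^2(L^{\pm1}S)=H^2(\mathrm{End}\,S)=0$.*

(b) *If $M$ is a line bundle with $\deg M>-\nu/2$, then $\mathrm{Hom}(M,L^{-1}\mathcal I_x)=0$, and $\mathrm{Hom}(M,S)=0$ unless $M\cong L$. Also $\mathrm{Hom}(L,S)=\mathbb Cs$. In particular $S$ determines $(L,x)$.*

(c) *If $\deg L\ne0$, then $S$ is simple. If $\deg L<0$, then $S$ is stable and is determined up to isomorphism by $(L,x)$. In that case we denote it by $S(L,x)$.*

*Proof.* (a) This follows from (2), since $H^2$ vanishes on $\mathcal O$ and $L^{\pm2}$ and is unchanged by modifying a sheaf at a point.

(b) The bundles $M^{-1}L^{\pm1}$ have degree less than $\nu$, so their nonzero sections have no zeros. Now apply (2).

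(c) Let $e$ be an endomorphism. By (b), $es=cs$ for a scalar $c$. Then $e-c$ factors through a map $L^{-1}\mathcal I_x\to S$, which extends to $L^{-1}$. If $\deg L\ne0$, this map is zero by (b).

If $\deg L<0$, stability also follows from (b). The exact sequence
$$H^1(L^2)\to\mathrm{Ext}^1(L^{-1}\mathcal I_x,L)\to H^0\big(\mathcal Ext^1(L^{-1}\mathcal I_x,L)\big)=\mathbb C$$
and (1) show that the non-split extension (2) is unique up to scale. ∎

### Three parameters

Let $U$ be a coordinate polydisc centred at $x_0$. On $U\times\Delta\times X$, let $\mathcal L$ be the line bundle given by the $L_l$, and let $Z=\{(x,l,y):y=x\}$. We apply Serre's construction [OSS, I.5.1].

The sheaf $\mathcal Ext^1(\mathcal L^{-1}\mathcal I_Z,\mathcal L)$ is a line bundle on the polydisc $Z$, so it has a nowhere zero section. The obstruction to realising this section by a global extension lies in $H^2(U\times\Delta\times X,\mathcal L^2)$. This group vanishes by the Leray spectral sequence and Cartan's Theorem B, since $H^2(L_l^2)=0$ for all $l\in\Delta$. The resulting extension is locally free. It is a holomorphic family of Serre bundles $S_{x,l}$ of type $(L_l,x)$.

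Write $S_0=S_{x_0,0}=(E,\bar\partial)$. Near each point of the central fibre, choose a holomorphic isomorphism from the family to the pull-back of $S_0$ that is the identity on that fibre. Patch these by a partition of unity on $X$, shrink $U\times\Delta$, and divide by the square root of the determinant. This gives
$$S_{x,l}=(E,\bar\partial+a_{x,l}),\qquad(\bar\partial+a_{x,l}-l\theta)\,s_{x,l}=0.\tag{3}$$
Here $a_{x,l}$ is trace-free, $a_{x_0,0}=0$, and $s_{x,l}$ is a smooth section of $L_0^{-1}E$ with a single transverse zero at $x$. Both $a_{x,l}$ and $s_{x,l}$ depend holomorphically on $(x,l)$. Put $s_0=s_{x_0,0}$.

### The fourth parameter

We add a direction in which the section $s_0$ does not deform. By (2), $\chi(L_0^{-1}S_0)=-1$, so Lemma 3 gives $h^1(L_0^{-1}S_0)=2$.

The sheaf map $\mathrm{End}\,S_0\to L_0^{-1}S_0$, $\xi\mapsto\xi s_0$, has cokernel supported at $x_0$. Its kernel is $L_0S_0$, whose $H^2$ vanishes. So it induces a surjection
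$$\mathbb C\theta\oplus H^1(\mathrm{End}_0S_0)\to H^1(L_0^{-1}S_0).$$
Moreover $[\theta s_0]\ne0$ by (2), because $H^0(L_0^{-2}\mathcal I_{x_0})=0$. Hence there is a closed form $\beta\in A^{0,1}(\mathrm{End}_0S_0)$ such that
$$[\theta s_0]\text{ and }[\beta s_0]\text{ are linearly independent in }H^1(L_0^{-1}S_0).\tag{4}$$

For $u=(x,l,t)$ near $0=(x_0,0,0)$, we solve
$$\bar\partial a_u+a_u\wedge a_u=0,\qquad a_u=a_{x,l}+t\beta+\bar\partial^*\psi,\qquad\psi\in A^{0,2}(\mathrm{End}_0S_0).$$
The derivative in $\psi$ at the origin is the Laplacian $\bar\partial\bar\partial^*$, which is invertible by Lemma 3(a). The implicit function theorem in Hölder spaces gives a unique small solution $\psi_u$, holomorphic in $u$. By elliptic regularity it is smooth, and holomorphic in $u$ in every $C^k$ norm.

Uniqueness gives $\psi_u=0$ when $t=0$. Differentiating the equation gives $\partial_t\psi=0$ at the origin. Therefore
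$$a_u=a_{x,l}+t\beta_u,\qquad\beta_0=\beta,$$
with $\beta_u$ holomorphic in $u$.

We have constructed a holomorphic family $E_u=(E,\bar\partial+a_u)$ over a polydisc $P\subset\mathbb C^4$, with $E_{(x,l,0)}=S_{x,l}$. We take $P$ small enough that $H^2(\mathrm{End}_0E_u)=0$ throughout.

**Lemma 4.** *After shrinking $P$, there is $\delta>0$ such that the following hold.*

(a) *If $t\ne0$, then $\mathrm{Hom}(M,E_u)=0$ for all line bundles $M$ with $\deg M>-\delta$. In particular $E_u$ is stable.*

(b) *Each $(x,l,0)\in P$ with $\deg L_l\ne0$ has a neighbourhood in which the bundles $E_u$ are pairwise non-isomorphic.*

*Proof.* On $L_0^{-1}E$ put $\bar\partial_{u,m}=\bar\partial+a_u-m\theta$. Its kernel is $\mathrm{Hom}(L_m,E_u)$. Let $s_0^\perp$ be the orthogonal complement of $s_0$ in the Sobolev space $W^{1,2}(L_0^{-1}E)$. Define a map from $s_0^\perp\oplus\mathbb C^2$ to square-integrable $(0,1)$-forms by
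$$T_{u,m}(\eta,\mu,\tau)=\bar\partial_{u,m}\eta+(\mu\theta+\tau\beta_u)s_{x,l}.$$
By Lemma 3(b) and (4), $T_{0,0}$ is injective. It has closed range, so it is bounded below. Hence $T_{u,m}$ is injective for all small $(u,m)$. Also, for small $u$ every section can be written as $cs_{x,l}+\eta$ with $c\in\mathbb C$ and $\eta\in s_0^\perp$.

(a) By (3),
$$\bar\partial_{u,m}(cs_{x,l}+\eta)=T_{u,m}\big(\eta,\ c(l-m),\ ct\big).$$
Thus
$$\mathrm{Hom}(L_m,E_u)=0\quad\text{for small }(u,m)\text{ with }t\ne0.\tag{5}$$

If (a) fails, there are $u_n\to0$ with $t_n\ne0$ and nonzero maps $M_n\to E_{u_n}$ with $\deg M_n>-1/n$. Removing divisorial zeros only raises the degree, so we may assume that the zeros are isolated. Their number is
$$c_2(M_n^{-1}E)=1+c_1(M_n)^2\ge0.$$
By definiteness, $c_1(M_n)$ takes only finitely many values. The degrees are bounded above: give $M_n$ a Hermitian–Einstein metric and apply (F) at a maximum.

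By (B), a subsequence of $M_n$ converges to some $M$ with $\deg M\ge0$. Semicontinuity gives $\mathrm{Hom}(M,S_0)\ne0$, so $M\cong L_0$ by Lemma 3(b). Then $M_n\cong L_{m_n}$ with $m_n\to0$, contradicting (5).

(b) At $u=(x,l,0)$ the bundle $E_u$ is simple, by Lemma 3(c). By (C) it suffices to show that the Kodaira–Spencer map at $u$ is injective. Suppose that $(\dot x,\dot l,\dot t)$ is in its kernel, so that
$$\dot a_{x,l}+\dot t\beta_u=\bar\partial\xi+[a_u,\xi]$$
for some smooth endomorphism $\xi$. Write $s=s_{x,l}$. Differentiating (3), we obtain
$$\bar\partial_{u,l}(\dot s+\xi s)=(\dot l\theta+\dot t\beta_u)s.$$
Injectivity of $T_{u,l}$ gives $\dot l=\dot t=0$ and $\dot s+\xi s\in\mathbb Cs$. Hence $\dot s(x)=0$. Differentiating the identity $s_{x,l}(x)=0$ now gives $(\nabla s)_x\dot x=0$. The zero is transverse, so $\dot x=0$. ∎

Shrink $P$ once more so that $|\deg L_l|<\delta$ on $P$.

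## 5. The limits of the family

By Lemma 4(a), $f(u)=[E_u]$ defines a holomorphic map $P\setminus\{t=0\}\to\mathcal M^{\rm st}$.

**Proposition 5.** *The map $f$ extends continuously to $P\to\overline{\mathcal M}$, with*
$$f(x,l,0)=\begin{cases}S(L_l,x)&\text{if }\deg L_l<0,\\ (L_l\oplus L_l^{-1},\,x)\in\mathcal R_0\times X&\text{if }\deg L_l=0,\\ S(L_l^{-1},x)&\text{if }\deg L_l>0.\end{cases}\tag{6}$$

*Proof.* Let $u_n\to(x,l,0)$ with $t_n\ne0$, and suppose that $f(u_n)$ converges. Since $\overline{\mathcal M}$ is compact and metrisable and $\{t\ne0\}$ is dense, it suffices to show that the limit is given by (6).

Write $L=L_l$ and $S=S_{x,l}$, with $s$ and $\pi$ as in (2). Let $A_n$ be the ASD connection representing $f(u_n)$, and let $G$ be the polystable bundle of the limit connection. Either $c_2(G)=1$ and there is no bubble point, or $c_2(G)=0$ and there is exactly one.

*A nonzero map $S\to G$.* Choose holomorphic isomorphisms $\varphi_n:E_{u_n}\to(E,\bar\partial_{A_n})$, scaled so that $\int_X|\varphi_n|^2=1$. We have $\Lambda F_{A_n}=0$, and the curvatures of $E_{u_n}$ in a fixed metric are uniformly bounded. So (F) gives
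$$i\Lambda\bar\partial\partial|\varphi_n|^2\le C|\varphi_n|^2.$$
The local maximum principle [GT, Theorem 9.20] then bounds $\sup|\varphi_n|$ uniformly.

By (D) and elliptic estimates, a subsequence of $\varphi_n$ converges smoothly on compact sets away from the bubble point. The limit has norm $1$ by dominated convergence. By Hartogs' theorem it extends to a nonzero holomorphic map $\varphi:S\to G$.

If $\deg L<0$, then $S$ is stable, so $\varphi$ is an isomorphism. This proves the first case of (6).

Assume now that $\deg L\ge0$. Since $G$ is polystable of degree zero, any nonzero map $L\to G$ is the inclusion of a direct summand, and so has no zeros. But $\varphi s$ vanishes at $x$. Hence $\varphi s=0$, and
$$\varphi=j\circ\pi\quad\text{for some nonzero } j:L^{-1}\to G.$$

**Claim.** *Either $x$ is the bubble point or $j(x)=0$.*

Suppose neither holds. On a small closed ball about $x$, the maps $\varphi_n$ converge uniformly to $\varphi$, and there is a map $\lambda:G\to L^{-1}$ with $\lambda j=1$. Each $\lambda\varphi_n$ is nowhere zero, because $\varphi_n$ is invertible. These sections converge uniformly to $\lambda j\pi=\pi$.

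In local trivialisations, $\pi$ is a map from a ball in $\mathbb C^2$ to $\mathbb C^2$ with a single transverse zero. By Brouwer degree, every continuous map close enough to $\pi$ has a zero. This contradiction proves the claim.

If $\deg L=0$, then $j$ is the inclusion of a direct summand. So $G\cong L\oplus L^{-1}$ and $j(x)\ne0$. By the claim, $x$ is the bubble point. This proves the second case.

Finally let $\deg L>0$. If $j$ vanished on a nonzero effective divisor $D$, then $G$ would contain $L^{-1}(D)$, of degree at least $\nu-\deg L>0$. So $j$ has isolated zeros, and their number with multiplicity is $c_2(G)$.

If $c_2(G)=0$, then $G$ is an extension of $L$ by $L^{-1}$. It splits by (1), which contradicts polystability. Hence $c_2(G)=1$, there is no bubble point, and $j$ has a single transverse zero. By the claim, that zero is $x$. Thus $G\cong S(L^{-1},x)$. ∎

## 6. Proof of the theorem

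**Step 1: $f$ is a branched cover of a neighbourhood of $p$.** By (6) and the choice of $\Delta$, we have $f^{-1}(p)=\{0\}$. Take a ball $B\Subset P$ centred at $0$. Choose a connected open neighbourhood $W$ of $p$, inside the chart of Lemma 2 and disjoint from the compact set $f(\partial B)$. Put $Q=B\cap f^{-1}(W)$. Then $f:Q\to W$ is proper.

Let $W^\circ$ be the set of non-ideal points of $W$, and put $Q^\circ=Q\cap f^{-1}(W^\circ)$. By Lemma 2, $W^\circ$ is connected and dense in $W$. Note that $Q\setminus Q^\circ\subset\{t=0\}$.

By Lemma 3(a) and the choice of $P$, the set $f(Q^\circ)$ lies in the smooth four-dimensional part of $\mathcal M^{\rm st}$. On $Q^\circ$ the map $f$ is continuous, and it is holomorphic off $\{t=0\}$. By Riemann's extension theorem it is holomorphic on $Q^\circ$.

Its fibres there are compact analytic subsets of an open set in $\mathbb C^4$, so they are finite. Hence $f|_{Q^\circ}$ is open. Its image is also closed in $W^\circ$, so $f(Q^\circ)=W^\circ$. By density and properness, $f(Q)=W$.

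It follows that $W\subset\mathcal M^{\rm st}\cup(\mathcal R_0\times X)$, that $W^\circ$ is a complex fourfold, and that $f:Q^\circ\to W^\circ$ is a finite branched cover. Let $d$ be its degree. Recall that the trace of a holomorphic function under such a cover, meaning its sum over the fibres with multiplicity, is holomorphic [GR, Chapter 7].

**Step 2: $d\le2$.** Pick $(x_0,l,0)\in Q$ with $\deg L_l<0$, and consider the fibre over $w=S(L_l,x_0)$. Since $\deg L_l>-\delta$, Lemma 4(a) shows that this fibre has no point with $t\ne0$. By (6) and Lemma 3(b), its points have the form $(x_0,l',0)$ with $L_{l'}\cong L_l^{\pm1}$. There are at most two of these.

By Lemma 4(b), each of them has a neighbourhood on which $f$ is injective off $\{t=0\}$. By properness, all fibres over points near $w$ lie in the union of these neighbourhoods. Choose a regular value near $w$ outside the measure-zero set $f(Q^\circ\cap\{t=0\})$. It has at most two preimages, so $d\le2$.

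**Step 3: $W$ is the quotient of $Q$ by a holomorphic involution.** If $d=1$, put $\sigma=\mathrm{id}$. If $d=2$, define $\sigma$ on $Q^\circ$ by writing each fibre, with multiplicity, as $\{u,\sigma(u)\}$. Then $u+\sigma(u)$ is the trace of the coordinate functions, evaluated at $f(u)$. So $\sigma$ is holomorphic.

Being bounded, $\sigma$ extends across $\{t=0\}$ to a holomorphic map $Q\to\overline B$. By continuity $f\sigma=f$. Hence $\sigma(Q)\subset Q$, $\sigma^2=\mathrm{id}$ and $\sigma(0)=0$.

The fibres over ideal points are also $\sigma$-orbits. Indeed, by (6), two distinct points of such a fibre have the form $(x,l,0)$ and $(x,l',0)$ with $L_{l'}\cong L_l^{-1}$. Take $\epsilon$ small with $\deg L_{l+\epsilon}\ne0$. The distinct points $(x,l+\epsilon,0)$ and $(x,l'-\epsilon,0)$ of $Q^\circ$ have the same image, again by (6). So $\sigma$ exchanges them. Now let $\epsilon\to0$.

Since $f$ is proper and onto, it induces a homeomorphism $Q/\sigma\to W$. This identifies $\mathcal O_W$ with the sheaf of $\sigma$-invariant holomorphic functions. Indeed, a section of $\mathcal O_W$ pulls back to a holomorphic function by Riemann's theorem. Conversely, an invariant holomorphic function descends to a continuous function, which on $W^\circ$ equals $1/d$ times its trace.

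**Step 4: the quotient is smooth.** In the coordinates $u+\sigma'(0)\sigma(u)$ near $0$, the involution $\sigma$ is linear (Cartan's linearisation). So the germ of $(W,\mathcal O_W)$ at $p$ is the germ at the origin of
$$(\mathbb C^k/\pm1)\times\mathbb C^{4-k}$$
for some $0\le k\le4$.

If $k\ge2$, the local homology of this space at the origin is a shift of the reduced homology of $\mathbb{RP}^{2k-1}$, which has $2$-torsion. This is impossible, because $W$ is a topological manifold by Lemma 2.

Hence $k\le1$. The quotient then has holomorphic coordinates $(z_1,z_2,z_3,z_4)$ or $(z_1^2,z_2,z_3,z_4)$. After shrinking $W$, the ringed space $(W,\mathcal O_W)$ is a complex manifold of dimension four. ∎

## References

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[Bu1] N. Buchdahl, Hermitian–Einstein connections and stable vector bundles over compact complex surfaces, *Math. Ann.* 280 (1988).

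[Bu2] N. Buchdahl, Sequences of stable bundles over compact complex surfaces, *J. Geom. Anal.* 9 (1999); arXiv:alg-geom/9505005.

[BTT1] N. Buchdahl, A. Teleman, M. Toma, On the Donaldson–Uhlenbeck compactification of instanton moduli spaces on class VII surfaces, *Q. J. Math.* 69 (2018); arXiv:1701.03339.

[BTT2] N. Buchdahl, A. Teleman, M. Toma, A continuity theorem for families of sheaves on complex surfaces, *J. Topol.* 10 (2017); arXiv:1612.09451.

[DK] S. K. Donaldson, P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

[GR] H. Grauert, R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[In] M. Inoue, On surfaces of class VII$_0$, *Invent. Math.* 24 (1974).

[Ko] K. Kodaira, On the structure of compact complex analytic surfaces II, *Amer. J. Math.* 88 (1966).

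[Li] J. Li, Algebraic geometric interpretation of Donaldson's polynomial invariants, *J. Differential Geom.* 37 (1993).

[LO] M. Lübke, C. Okonek, Moduli spaces of simple bundles and Hermitian–Einstein connections, *Math. Ann.* 276 (1987).

[LT] M. Lübke, A. Teleman, *The Kobayashi–Hitchin Correspondence*, World Scientific, 1995.

[LYZ] J. Li, S.-T. Yau, F. Zheng, On projectively flat Hermitian manifolds, *Comm. Anal. Geom.* 2 (1994).

[Mo] J. W. Morgan, Comparison of the Donaldson polynomial invariants with their algebro-geometric analogues, *Topology* 32 (1993).

[OSS] C. Okonek, M. Schneider, H. Spindler, *Vector Bundles on Complex Projective Spaces*, Birkhäuser, 1980.

[Te] A. Teleman, Projectively flat surfaces and Bogomolov's theorem on class VII$_0$ surfaces, *Internat. J. Math.* 5 (1994).

[Zh] K. Zhou, Algebraic limits of Hermitian–Yang–Mills connections on Kähler surfaces, arXiv:2610.01221.
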